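\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Chern-Simons preons that bind only in threes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the binding of any number $N$ of equal charge preons by the non-relativistic Maxwell-Chern-Simons-Higgs interaction, which Raitio proposed as an alternative to Pati's metacolor force. The gauge potential used in that proposal is shown to have no bound state at any coupling. The full interaction does bind, and it can select the number three. For heavy preons, a Higgs mass in an explicit window and a Yukawa coupling in an asymptotically sharp interval, we prove that $N$ preons are bound if and only if $N=3$. The ground state energy is then, for every $N$, exactly that of separated three-preon composites. The mass window is optimal, and it closes when the Chern-Simons term is removed.
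\end{abstract}

\newpage

\section{Introduction}
\label{intro}

We determine in this note which composites the Chern-Simons (CS) preon interaction of Raitio \cite{R23} can form. In \cite{R23} this model, whose preons are called chernons, is compared with Pati's preon model and with the heterotic $E_8\times E_8$ string. The two preon models differ mainly in their binding force. Pati uses a confining non-abelian group. Raitio uses an abelian Maxwell-Chern-Simons (MCS) field in $2+1$ dimensions, and argues that equal charges bind when the CS mass $\theta$ is much larger than the chernon mass $m_{ch}$.

The phenomenology needs more than an attraction. Three chernons must bind, and clusters of two, four or more should not. A confining group restricts the composites through the singlet condition. An abelian force has no such rule, so the number three has to come from the dynamics.

The equal charge MCS attraction is due to Kogan \cite{Kogan}. Dobroliubov et al.\ \cite{Dob} found no pairs at weak coupling, but obtained WKB levels at strong coupling and conjectured that pairs form there. Belich et al.\ \cite{Belich} derived the two-body potentials in the Higgs phase and found bound pairs variationally. More recently, Raitio \cite{R26a} reported numerical two- and three-body binding, based on the attractive term of the MCS potential used in three space dimensions. Six-body states are discussed qualitatively in \cite{R26b}. Finite clusters of anyons in quantum Hall fluids are studied in \cite{Li}.

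Three-body binding without two-body binding is called Borromean \cite{RF,Mos}. It is known to occur in the plane, also for fermions \cite{Vol}. For the bosonic potentials surveyed in \cite{Mos}, however, four particles bind more easily than three. We know of no earlier proof, for the MCS interaction or for another pair force, that three is the only particle number that binds.

We prove three statements.
\begin{enumerate}
\item[(i)] The potential used in \cite{R23,Dob} has no bound state, whatever $\theta/m_{ch}$ and the charge are. The same holds for its $N$-body extension (Theorem \ref{nogo}).
\item[(ii)] With the Higgs and Proca terms, which are already in the action of \cite{R23}, there is an open set of parameters in which $N$ chernons bind if and only if $N=3$. This set does not depend on $N$ (Theorem \ref{main}, the main result).
\item[(iii)] The window of Higgs masses in (ii) cannot be enlarged (Theorem \ref{converse}).
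\end{enumerate}

The mechanism is simple. The CS term splits the photon into a heavy and a light mode. If the Higgs mass lies suitably between them, the potential has a repulsive core, a narrow well and a repulsive tail. At most three points of a plane are mutually equidistant, so at most three chernons can all sit in each other's wells. A related geometric fact makes simplices optimal in classical aggregation models \cite{LM}. The work lies in turning this picture into an exact quantum statement that is uniform in $N$ and includes the Aharonov-Bohm interaction. We use standard tools: the factorization of the Pauli operator \cite{AC}, IMS localization and the harmonic approximation \cite{CFKS}, and Agmon's weighted estimates \cite{Agmon}.

Subsection \ref{recap} defines the Hamiltonian and subsection \ref{gauge} treats the gauge force. The main theorem is stated in subsection \ref{window} and proved in subsections \ref{clusters} and \ref{proof}. Subsection \ref{outside} gives the converse. Section \ref{conclusions} returns to the comparison with Pati's model and lists what remains open.

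\section{Chernons and their binding}

\subsection{Short recap of the interaction}
\label{recap}

The action of \cite{R23} is that of \cite{Belich}. It contains fermions $\psi_\pm$ of charge $e$, effective mass $m_{ch}$ and spin $\pm\frac12$, a photon with CS mass $\theta>0$ and Proca mass $M_A$, and a Higgs scalar with mass $M_H$ and Yukawa vertex $2yv$. Put
\begin{equation}
M_\pm=\tfrac12\Big(\sqrt{\theta^2+4M_A^2}\pm\theta\Big),\qquad
z_\pm=\frac{M_\pm}{M_++M_-},\qquad \gamma=\frac{2v^2y^2}{e^2}.
\end{equation}
For spin signs $s_1,s_2=\pm1$ and angular momentum $l$, the non-relativistic radial potential is \cite[eqs.\ (22)--(24)]{Belich}
\begin{equation}
V(r)=U(r)-\frac{s_1+s_2}{2m_{ch}}\,b(r)+\frac{(l-\alpha(r))^2}{m_{ch}r^2},
\label{V}
\end{equation}
where
\begin{align}
U(r)&=\frac{e^2}{2\pi}\big[z_+K_0(M_+r)+z_-K_0(M_-r)-\gamma K_0(M_Hr)\big],\\
\alpha(r)&=\frac{e^2}{2\pi}\,\frac{M_-rK_1(M_-r)-M_+rK_1(M_+r)}{M_++M_-},\\
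b(r)&=\frac{\alpha'(r)}{r}=\frac{e^2}{2\pi}\,\frac{M_+^2K_0(M_+r)-M_-^2K_0(M_-r)}{M_++M_-}.
\end{align}
Thus each chernon carries the bounded vector potential $a(x)=\alpha(|x|)x^\perp/|x|^2$, whose curl is $b$. The fields of different chernons add, and minimal coupling gives
\begin{equation}
H_N=\sum_{i=1}^N\frac{\Pi_i^2-s_iB_i}{2m_{ch}}+\sum_{i<j}U(r_{ij}),
\label{H}
\end{equation}
with $x_i\in\mathbb R^2$, $r_{ij}=|x_i-x_j|$ and
\begin{equation}
\Pi_i=-i\nabla_i-\sum_{j\ne i}a(x_i-x_j),\qquad B_i=\sum_{j\ne i}b(r_{ij}).
\end{equation}
For $N=2$ this reproduces (\ref{V}). All our theorems concern (\ref{H}). Its singularities are logarithmic, so it is defined as a quadratic form on $H^1(\mathbb R^{2N})$.

Each particle has a fixed species, which consists of $s_i$ and, if desired, a spectator flavor. A wave function is \emph{admissible} if it is antisymmetric within each species. The results hold for every assignment of species.

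For a subset $S$ of the particles, $H_S$ is the Hamiltonian of $S$ alone and $E(S)$ is the bottom of its admissible spectrum. For the whole system we write $E_N$. Since $a$ is odd, the center of mass separates. The internal Hamiltonians $h_S$ and $h_N$ have the same spectral bottoms as $H_S$ and $H_N$. We call $N\ge2$ chernons \emph{bound} if $E_N$ is an eigenvalue of $h_N$.

Two facts will be used repeatedly. First, $a$, $b$ and $U$ vanish at infinity. Antisymmetrized products of distant, compactly supported trial functions therefore give
\begin{equation}
E_N\le\sum_{S\in\cP}E(S)
\label{sub}
\end{equation}
for every partition $\cP$ of the particles. A single particle has $E(S)=0$. Secondly, suppose that $H_N\ge E_N+P$, where the function $P$ is translation invariant and positive almost everywhere. Spreading out the center of mass gives $h_N\ge E_N+P$, so the system is not bound.

\subsection{The gauge force does not bind}
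\label{gauge}

For $M_A\to0$, $\gamma=0$ and $s_1=s_2=1$, (\ref{V}) becomes the potential of \cite{R23,Dob},
\begin{equation}
\frac{e^2}{2\pi}\Big[1-\frac{\theta}{m_{ch}}\Big]K_0(\theta r)
+\frac1{m_{ch}r^2}\Big\{l-\frac{e^2}{2\pi\theta}\big[1-\theta rK_1(\theta r)\big]\Big\}^2 .
\label{Vmcs}
\end{equation}
In general, define
\begin{equation}
R(r)=\frac{z_+K_0(M_+r)+z_-K_0(M_-r)}{K_0(M_Hr)},\qquad \gamma_c=\inf_{r>0}R(r).
\end{equation}

\begin{theorem}
\label{nogo}
Let $M_A=\gamma=0$, or let $M_A>0$ and $\gamma\le\gamma_c$. Then for all $N\ge2$, $e$, $\theta$ and $m_{ch}$ we have $E_N=0$, and the chernons are not bound. In particular, (\ref{Vmcs}) has no bound state of energy $\le0$ in any partial wave.
\end{theorem}

\begin{proof}
The two components of $\Pi_i$ have commutator $iB_i$. As in \cite{AC},
\begin{equation}
\Pi_i^2-s_iB_i=(\Pi_{i,1}+is_i\Pi_{i,2})^\dagger(\Pi_{i,1}+is_i\Pi_{i,2})\ge0 .
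\label{pauli}
\end{equation}
Hence $H_N\ge\sum U(r_{ij})$. Under the hypotheses $U$ is non-negative, analytic and not identically zero, so it is positive almost everywhere. Finally $E_N\le0$ by (\ref{sub}).
\end{proof}

The attraction in (\ref{Vmcs}) for $\theta>m_{ch}$ is the Pauli term, and it never outweighs the kinetic and Aharonov-Bohm terms. Negative levels found from (\ref{Vmcs}) by the WKB method, or by keeping only its first term, are products of those approximations. Binding has to come from Higgs exchange.

\subsection{The Higgs window and the number three}
\label{window}

From now on $M_A>0$. Define $M_*=M_+^{z_+}M_-^{z_-}$. The window is
\begin{equation}
M_-<M_H<M_* .
\label{win}
\end{equation}
It always contains $M_H=M_A=\sqrt{M_+M_-}$, because $z_+>\frac12$. It closes as $\theta\to0$.

\begin{lemma}
\label{shape}
If (\ref{win}) holds, then $R(0^+)=1$, $R(\infty)=\infty$, and $R$ has exactly one critical point $r_c$. This is a non-degenerate minimum, and $0<\gamma_c<1$. If $M_H\ge M_*$, then $\gamma_c=1$. If $M_H\le M_-$, then $\gamma_c=R(\infty)$.
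\end{lemma}

\begin{proof}
Write $f_\pm=K_0(M_\pm r)$ and $f_H=K_0(M_Hr)$. Bessel's equation $(rf')'=M^2rf$ shows that $Q=rf_H^2R'$ obeys
\begin{equation}
Q'=rf_Hf_-\Big[z_+(M_+^2-M_H^2)\frac{f_+}{f_-}-z_-(M_H^2-M_-^2)\Big].
\label{wr}
\end{equation}
The asymptotics of $K_0$ give the limits of $R$, as well as $Q(\infty)=0$ and $Q(0^+)=\ln(M_H/M_*)$. In the same way $rf_-^2(f_+/f_-)'$ is increasing and vanishes at infinity. So $f_+/f_-$ is strictly decreasing, and its limit is $0$.

Let $M_H>M_-$. The bracket in (\ref{wr}) is negative at large $r$ and changes sign at most once. Hence $Q$ either decreases to $0$, or first increases and then decreases to $0$. If $M_H<M_*$, then $Q(0^+)<0$, so $Q$ has a single zero, at which $Q'>0$. If $M_H\ge M_*$, then $Q>0$ and $R$ increases from $1$. Finally, for $M_H\le M_-$ we have $Q'>0$, so $Q<0$ and $R$ decreases.
\end{proof}

Until subsection \ref{outside} we assume (\ref{win}) and $e^2\le M_A$. Any other fixed bound on $e^2/M_A$ would do. We measure lengths in units of $r_c$ and energies in units of $e^2/2\pi$. Then (\ref{H}) keeps its form, with $m_{ch}$ replaced by
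\begin{equation}
m=\frac{m_{ch}\,e^2r_c^2}{2\pi}.
\end{equation}
Let $\eps=\gamma-\gamma_c>0$ be small. By Lemma \ref{shape}, $U$ has a unique global minimum, at a point $r_0$ near $1$. Set
\begin{equation}
D=-U(r_0)=K_0(M_Hr_c)\,\eps+O(\eps^2),\qquad k=U''(r_0),\qquad \omega=\sqrt{k/m},
\end{equation}
and
\begin{equation}
\kappa_3=\frac{\sqrt3+\sqrt6}{6}=0.6969\ldots,\qquad \kappa_2=\frac1{\sqrt2}=0.7071\ldots
\end{equation}
The energy of separated triples is
\begin{equation}
E_N^*=\min_{\cF}\sum_{T\in\cF}E(T),
\end{equation}
where $\cF$ runs over the families of $\lfloor N/3\rfloor$ disjoint triples of particles. For a single species, $E_N^*=\lfloor N/3\rfloor E_3$.

\begin{theorem}
\label{main}
Assume (\ref{win}) and $e^2\le M_A$, and fix $0<\eta<0.005$. There are $\eps_0,m_0>0$, depending only on $\theta/M_A$, $M_H/M_A$ and $\eta$, such that the following holds for $0<\eps\le\eps_0$, $m\ge m_0$, every $N\ge2$ and every assignment of species.
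\begin{enumerate}
\item[(a)] If $D/\omega\le\kappa_3-\eta$, then $E_N=0$ and the chernons are not bound.
\item[(b)] If $\kappa_3+\eta\le D/\omega\le\kappa_2-\eta$, the chernons are bound if and only if $N=3$. Moreover $E_N=E_N^*$ exactly, and every triple $T$ has
\begin{equation}
E(T)=-3D+\frac{\sqrt3+\sqrt6}{2}\,\omega+O(m^{-3/5})<0 .
\label{E3}
\end{equation}
\item[(c)] If $D/\omega>\kappa_2-\eta$, every triple is still bound and obeys (\ref{E3}). For $N\ge4$ with $N\not\equiv2\pmod3$, we still have $E_N=E_N^*$ and no binding. Pairs are bound once $D/\omega\ge\kappa_2+\eta$.
\end{enumerate}
\end{theorem}

The ratio $D/\omega$ is continuous in $\eps$ and of order $\eps\sqrt m$. So for every large $m$, case (b) holds on an interval of Yukawa couplings. Cases (a) and (c) show that the endpoints $\kappa_3$ and $\kappa_2$ are sharp. For fixed mass ratios, large $m$ means $m_{ch}\gg\theta$. This reverses the condition of \cite{R23}, and it is the regime in which a non-relativistic treatment is appropriate.

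Some margin at the lower endpoint is to be expected. For planar bosons exactly at a three-body threshold, Nishida \cite{Nishida} finds infinitely many four-body states.

\subsection{Cluster estimates}
\label{clusters}

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $N$, the species, $\eps$ or $m$. We decrease $\eps_0$ and increase $m_0$ finitely many times.

Fix a smooth non-decreasing function $\phi$ with $\phi=0$ on $(-\infty,2]$ and $\phi=\pi/2$ on $[3,\infty)$. Put $w(r)=K_0(M_-r)$. We absorb the Pauli terms into
\[
U_{ij}=U(r_{ij})-\frac{s_i+s_j}{2m}\,b(r_{ij}).
\]
A pair is a \emph{bond} if its distance lies in $I=[0.9,1.1]$.

The asymptotics of $K_0$ and $K_1$ give
\begin{equation}
|a|\le C,\qquad |b|\le Cw,\qquad\text{and}\qquad |a|+|w'|\le Cw\ \text{ for } r\ge2 .
\label{ab}
\end{equation}
At $\eps=0$ the function $U/w$ is positive except at $r=1$, and it has positive limits at $0$ and $\infty$. Turning on $\eps$ lowers $U$ by at most $\eps w$. Hence $U\ge cw$ off $I$, and
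\begin{equation}
U_{ij}-\frac{\phi'(r_{ij})^2}{m}\ \ge\
\begin{cases}
c\,w(r_{ij}), & r_{ij}\notin I,\\
-C(\eps+1/m), & r_{ij}\in I .
\end{cases}
\label{pair}
\end{equation}
Since the minimum is non-degenerate, we also have $c\le k\le C$ and
\begin{equation}
\begin{aligned}
U+D&\ge c(r-r_0)^2 &&\text{for } r\le6,\\
U+D&=\tfrac k2(r-r_0)^2+O(|r-r_0|^3) &&\text{for } r\in I .
\end{aligned}
\label{well}
\end{equation}

\begin{lemma}[Large clusters]
\label{large}
If $n\ge4$ points of the plane are connected by steps of length at most $3$, then
$\sum_{i<j}\big(U_{ij}-\phi'(r_{ij})^2/m\big)>0$.
\end{lemma}

\begin{proof}
Among four distinct points of the plane, some three make an angle of at least $90^\circ$. The largest distance is then at least $\sqrt2$ times the smallest. As $\sqrt2>11/9$, any four points contain a pair that is not a bond.

Let $X$ be the number of non-bond pairs of length at most $9$. Every point belongs to a connected set of four points, whose diameter is at most $9$. So $X\ge1$, and every point is within distance $9$ of an end of a pair counted by $X$.

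Tile the plane with squares of side $\frac12$ and let $n_\square$ be their occupation numbers. By the last remark, at most $CX$ squares are occupied. Every pair inside one square is counted by $X$, and $n^2\le1+3\binom n2$ for integers $n\ge1$. Hence $\sum n_\square^2\le CX$. Bonds from a given square reach a bounded number of other squares, so the number of bonds is at most $C\sum n_\square^2\le CX$. By (\ref{pair}), the sum in the lemma is at least $\big(c\,w(9)-C(\eps+1/m)\big)X>0$.
\end{proof}

For $|S|=n\in\{2,3\}$, let $\cE(S)$ be the infimum of $H_S$ over normalized admissible functions that vanish unless all distances in $S$ are at most $6$. Let $\nu=\binom n2$.

\begin{lemma}[Small clusters]
\label{small}
$\cE(S)=\nu(\kappa_n\omega-D)+O(m^{-3/5})$.
\end{lemma}

\begin{proof}
Put $H^0=-\Delta/2m+\sum_{i<j}(U(r_{ij})+D)$ and $t=m^{-1/4}$. We have $|a|\le C$ and $|b|\le C(1+U+D)$. The Cauchy-Schwarz inequality gives
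\[
(1-t)H^0-Cm^{-3/4}\le H_S+\nu D\le(1+t)H^0+Cm^{-3/4}.
\]
It therefore suffices to show that the corresponding infimum for $H^0$ is $\nu\kappa_n\omega+O(m^{-3/5})$. We work in relative coordinates.

Let $u\in\mathbb R^\nu$ have components $r_{ij}-r_0$. Near $u=0$, the Gram matrix of the gradients of these components is $G+O(|u|)$. For $n=2$, $G=2$. For $n=3$, $G$ has diagonal entries $2$ and off-diagonal entries $\cos60^\circ$, so its eigenvalues are $3,\frac32,\frac32$. In both cases $\frac12\operatorname{tr}G^{1/2}=\nu\kappa_n$.

Let $\Phi=\exp(-\sigma)$ with $\sigma=\frac12\sqrt{mk}\;u\cdot G^{-1/2}u$. Then
\[
|\nabla\sigma|^2=mk\big(|u|^2+O(|u|^3)\big),\qquad
\Delta\sigma=\sqrt{mk}\,\big(\operatorname{tr}G^{1/2}+O(|u|)\big).
\]
By (\ref{well}), $H^0\Phi/\Phi=\nu\kappa_n\omega+O(\omega|u|+|u|^3)$. For $\psi$ supported in the tube $|u|\le3m^{-1/5}$, integration by parts yields
\begin{equation}
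\langle\psi,H^0\psi\rangle=\big(\nu\kappa_n\omega+O(m^{-3/5})\big)\|\psi\|^2
+\frac1{2m}\int\Phi^2\,|\nabla(\psi/\Phi)|^2 .
\label{gsr}
\end{equation}

For the lower bound we use the IMS formula \cite{CFKS}. For real Lipschitz functions with $\sum J_p^2=1$, it reads
\begin{equation}
\langle\psi,H\psi\rangle=\sum_p\langle J_p\psi,HJ_p\psi\rangle-\frac1{2m}\int\sum_p|\nabla J_p|^2|\psi|^2 ,
\label{ims}
\end{equation}
with or without a vector potential. Take the cosine and sine of $\phi(m^{1/5}|u|)$. The last term of (\ref{ims}) is then $O(m^{-3/5})$. The inner piece obeys (\ref{gsr}). On the outer piece the potential is at least $cm^{-2/5}>\nu\kappa_n\omega$, by (\ref{well}).

For the upper bound take $\psi=Z\,\Phi\cos\phi(m^{1/5}|u|)$. For $n=2$, $Z=\exp(i\arg(x_1-x_2))$. For $n=3$, $Z$ is the sign of the oriented area of the triangle, which is locally constant in the tube. This $\psi$ is totally antisymmetric, hence admissible for any species. In the coordinates $u$ and orientation, the volume element of the tube is bounded above and below, so $\int_{\rm tube}\Phi^2\le C\|\psi\|^2$. The last term of (\ref{gsr}) is therefore $O(m^{-3/5})\|\psi\|^2$.
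\end{proof}

Next we remove the vector potential that the other particles exert on a cluster. The error must be linear in their number, since it is to be paid for by pair repulsion. Define
\[
W_S=\sum_{i\in S,\ j\notin S}w(r_{ij}),\qquad V_S=\sum_{i<j\in S}U_{ij},\qquad
\mathcal H_S[\psi]=\int\frac{|\Pi_S\psi|^2}{2m}+V_S|\psi|^2 .
\]
Here $\Pi_S=(\Pi_i)_{i\in S}$ contains the fields of all $N$ particles.

\begin{lemma}[Decoupling]
\label{dec}
Let $|S|\le3$, and let $\psi$ vanish unless $r_{ij}\ge2$ for all $i\in S$, $j\notin S$. Let $Y\le C$ be a bounded function. Suppose that $\langle f\psi,(H_S-Y)f\psi\rangle\ge0$ for every bounded Lipschitz function $f$ that is symmetric in the variables of $S$. Then
\[
\mathcal H_S[\psi]\ge\int\big(Y-Cm^{-1/2}W_S\big)|\psi|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is not the whole system. Put $\tau=m^{-1/2}W_S$ and $f=(1+\tau)^{-1/2}$, where $w(r)$ is replaced by $w(2)$ for $r<2$. Let $\pi_S$ be the covariant momentum of $H_S$. On the support of $\psi$, (\ref{ab}) bounds both $|\pi_S-\Pi_S|$ and $|\nabla_Sf|/f$ by $CW_S$. Hence
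\begin{align*}
|\pi_S(f\psi)|^2&\le f^2\big[(1+\tau)|\Pi_S\psi|^2+(1+\tau^{-1})CW_S^2|\psi|^2\big]\\
&=|\Pi_S\psi|^2+C\sqrt m\,W_S|\psi|^2 .
\end{align*}
Also $V_S-Y\ge-C$ and $0\le1-f^2\le\tau$, so $V_S-Y\ge(V_S-Y)f^2-C\tau$. Divide the first inequality by $2m$, add $|\psi|^2$ times the second, and integrate.
\end{proof}

We now cut a set $\Omega$ of particles into clusters. For a graph $\Gamma$ on $\Omega$ and a partition $\cP$ of $\Omega$, put
\[
J_\Gamma=\prod_{ij\in\Gamma}\cos\phi(r_{ij})\prod_{ij\notin\Gamma}\sin\phi(r_{ij}),\qquad
J_\cP=\Big(\sum_{\Gamma\text{ with components }\cP}J_\Gamma^2\Big)^{1/2}.
\]
Then $\sum J_\cP^2=1$. The mixed terms in $\sum_\Gamma|\nabla J_\Gamma|^2$ cancel, and Cauchy-Schwarz gives
\begin{equation}
\frac1{2m}\sum_\cP|\nabla J_\cP|^2\le\frac1{2m}\sum_\Gamma|\nabla J_\Gamma|^2
=\frac1m\sum_{i<j\in\Omega}\phi'(r_{ij})^2 .
\label{cost}
\end{equation}
Where $J_\cP\neq0$, each block is connected by steps shorter than $3$, and different blocks are more than $2$ apart. The function $J_\cP$ is symmetric within each block, so it preserves admissibility there.

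Apply (\ref{ims}) with $\Omega$ the whole system, and estimate each piece as follows.
\begin{itemize}
\item For blocks of size $1$ or at least $4$, drop the kinetic energy. For the latter use Lemma \ref{large}.
\item For blocks of size $2$ or $3$, use Lemma \ref{dec} with $Y=\cE(S)$. Their internal share of (\ref{cost}) is at most $C_0/m$, where $C_0=3\sup\phi'^2$.
\item A pair joining two blocks contributes at least $cw$ by (\ref{pair}). It occurs in at most two of the $W_S$, so after the errors of Lemma \ref{dec} at least $cw/2$ remains.
\end{itemize}
We obtain
\begin{equation}
H_N\ge\sum_\cP J_\cP^2\Big[\sum_{S\in\cP,\ |S|=2,3}\Big(\cE(S)-\frac{C_0}m\Big)+P_\cP\Big].
\label{first}
\end{equation}
The translation invariant function $P_\cP\ge0$ is strictly positive where $J_\cP\ne0$, unless $\cP$ is a single block of size at most $3$.

\subsection{Proof of the main theorem}
\label{proof}

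\paragraph{Case (a), and pairs.}
In case (a), Lemma \ref{small} makes every $\cE(S)-C_0/m$ positive, because $\eta\omega\gg m^{-3/5}$. So (\ref{first}) and (\ref{sub}) give $E_N=0$ and no binding. The same argument covers $N=2$ in case (b). If $D/\omega\ge\kappa_2+\eta$, a pair has $E(S)\le\cE(S)<0$. The essential spectrum of $h_2$ begins at $0$, so the pair is bound.

\paragraph{Triples.}
In cases (b) and (c), put $\beta=D-\kappa_3\omega\ge\eta\omega$. Since $\kappa_2>\kappa_3$, Lemma \ref{small} gives, for triples $T$ and pairs $S$,
\begin{equation}
E(T)\le\cE(T)\le-2\beta,\qquad
\cE(S)-\frac{C_0}m\ge
\begin{cases}0&\text{in case (b)},\\-\beta&\text{in case (c)}.\end{cases}
\label{gap}
\end{equation}
Apply (\ref{first}) to $T$ alone, and write $J$ for the function of the one-block partition. Then
\[
H_T\ge(\cE(T)-C_0/m)J^2-\beta(1-J^2).
\]
Hence $\cE(T)-C_0/m\le E(T)\le\cE(T)$, which proves (\ref{E3}).

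Let $X_T$ be the center of mass and $\rho_T=\max_{i\in T}|x_i-X_T|$. As $J=0$ for $\rho_T>6$, we also get
\begin{equation}
h_T-E(T)\ge\beta\,\one_{\rho_T>6}-C_0/m .
\label{conf}
\end{equation}
Multiplication by $\one_{\rho_T\le6}$ is relatively compact. By Weyl's theorem the essential spectrum of $h_T$ begins at or above $E(T)+\beta-C_0/m>E(T)$. So every triple is bound.

For $N\ge4$, (\ref{first}) loses $C_0/m$ per triple, which leaves room for weakly bound molecules of triples. To exclude them we shall cut an isolated triple only far out in its tail. This needs the following estimate.

\begin{lemma}[Tail]
\label{tail}
Fix $C_1,\lambda>0$. For large $m$ and all real $\ell$,
\[
h_T-\frac{C_1}m\,\one_{\rho_T>\ell}\ \ge\ E(T)-\frac Cm\exp(-\lambda\ell).
\]
\end{lemma}

\begin{proof}
The case $\ell<0$ is trivial. Call the left side $h'$, and let $E'\le E(T)$ be the bottom of its spectrum. By (\ref{conf}), $h'-E'\ge\beta\one_{\rho_T>6}-C/m$. As above, $h'$ has a normalized ground state $\xi$.

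Let $F=\exp\big(\frac\lambda2\min(\rho_T,\ell)\big)$, so that $|\nabla F|\le CF$. The eigenvalue equation gives
\[
\langle F\xi,(h'-E')F\xi\rangle=\frac1{2m}\int|\nabla F|^2|\xi|^2\le\frac Cm\|F\xi\|^2 .
\]
Since $\beta\gg1/m$, at most half of $\|F\xi\|^2$ comes from $\rho_T>6$. So $\|F\xi\|^2\le2\exp(6\lambda)$, and $\|\one_{\rho_T>\ell}\,\xi\|^2\le C\exp(-\lambda\ell)$. The claim follows from
\[
E(T)\le\langle\xi,h_T\xi\rangle=E'+\frac{C_1}m\|\one_{\rho_T>\ell}\,\xi\|^2 .\qedhere
\]
\end{proof}

\paragraph{Selecting the isolated triples.}
Let $N\ge4$. For every triple define
\[
d_T=\min_{j\notin T}|x_j-X_T|,\qquad q_T=\frac{d_T}{2+2\rho_T}.
\]
Call $T$ \emph{isolated} if $q_T>2$, and \emph{marginal} if $2<q_T<3$.

The distance from a member of an isolated triple to any other particle exceeds $4+3\rho_T$, and so exceeds the diameter of $T$. It follows that distinct isolated triples are disjoint. Indeed, if $T$ and $T'$ overlapped, each would have a larger diameter than the other.

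For a family $\cS$ of triples put
\[
L_\cS=\prod_{T\in\cS}\sin\phi(q_T)\prod_{T\notin\cS}\cos\phi(q_T).
\]
Then $\sum L_\cS^2=1$, and only disjoint families contribute. The Lipschitz constants of $d_T$ and $\rho_T$ on $\mathbb R^{2N}$ do not depend on $N$. Hence, almost everywhere,
\begin{equation}
\frac1{2m}\sum_\cS|\nabla L_\cS|^2=\frac1{2m}\sum_T|\nabla\phi(q_T)|^2
\le\frac{C_1}m\,\#\{\text{marginal triples}\}.
\label{cost2}
\end{equation}
This fixes $C_1$.

Localize an admissible $\psi$ first with $L_\cS$. Then localize with $J_\cP$, where $\Omega$ is the set of particles not covered by $\cS$. We regard the members of both $\cS$ and $\cP$ as blocks. The piece $J_\cP L_\cS\psi$ is admissible within each block, and it vanishes unless different blocks are more than $2$ apart. Blocks of size other than $3$, and pairs joining different blocks, are treated as in (\ref{first}). Three kinds of triples remain, and together they include all marginal ones.

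\medskip\noindent
\emph{1. Triples $T\in\cS$.} The condition $q_T<3$ means $\rho_T>\ell$ with $\ell=d_T/6-1$. This $\ell$ does not depend on the internal coordinates of $T$. Drop the center of mass kinetic energy from $H_T$, and use Lemma \ref{tail} with $\lambda=12M_-$ at fixed $X_T$ and fixed outside positions. It shows that Lemma \ref{dec} applies with
\[
Y=E(T)+\frac{C_1}m\one_{q_T<3}-\frac Cm\exp(-2M_-d_T).
\]
The second term pays the share of $T$ in (\ref{cost2}). On the piece, $d_T>4$ and $\rho_T<d_T/4$. Hence $W_T\ge w(5d_T/4)\ge c\exp(-2M_-d_T)$. The net contribution of $T$ is at least $E(T)-Cm^{-1/2}W_T$.

\medskip\noindent
\emph{2. Triples $T\in\cP$.} Use Lemma \ref{dec} with $Y=E(T)$. On the piece, $\rho_T\le6$, and $q_T<3$ because $T\notin\cS$. So $d_T<42$ and $W_T\ge w(48)$. The shares of $T$ in (\ref{cost}) and (\ref{cost2}) are therefore at most $CW_T/m$. The net contribution is again at least $E(T)-Cm^{-1/2}W_T$.

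\medskip
As in (\ref{first}), all errors $Cm^{-1/2}W_S$ are absorbed by half of the repulsion between blocks. No kinetic energy is left, and the rest of the argument is pointwise.

\medskip\noindent
\emph{3. Marginal triples $T$ that are not blocks.} Such a $T$ is disjoint from the members of $\cS$ and more than $4$ away from all other particles. So it is a union of blocks of $\cP$: three single particles, or a pair and a single particle. By (\ref{gap}), these blocks and the share of $T$ in (\ref{cost2}) contribute at least $-\beta-C_1/m\ge-2\beta\ge E(T)$.

\paragraph{Counting.}
Fix a configuration where $J_\cP L_\cS\ne0$. The triples of the three kinds form a disjoint family $\cF$. Let the other $n'=N-3|\cF|$ particles contain $n_2$ blocks of size two. Our lower bound at this configuration is
\begin{equation}
\sum_{T\in\cF}E(T)+P_{\cS\cP}-
\begin{cases}0&\text{in case (b)},\\ n_2\beta&\text{in case (c)}.\end{cases}
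\label{count}
\end{equation}
Here $P_{\cS\cP}$ collects the leftover repulsion between blocks and the sums of Lemma \ref{large}. It is strictly positive, since there are either several blocks or one block of size $N\ge4$.

Complete $\cF$ with any $t=\lfloor n'/3\rfloor$ further disjoint triples. By (\ref{gap}),
\[
E_N^*\le\sum_{T\in\cF}E(T)-2t\beta .
\]
In case (c) we assume $N\not\equiv2\pmod 3$, so $n'\le3t+1$ and $n_2\le\lfloor(3t+1)/2\rfloor\le2t$. In both cases (\ref{count}) is thus at least $E_N^*+P_{\cS\cP}$. Summing over the pieces,
\begin{equation}
H_N\ge E_N^*+\sum_{\cS,\cP}L_\cS^2J_\cP^2P_{\cS\cP}.
\end{equation}
The last term is translation invariant and positive almost everywhere. Together with (\ref{sub}), this gives $E_N=E_N^*$ and excludes binding. Theorem \ref{main} is proved. \qed

\subsection{Outside the window}
\label{outside}

Inside the window, Theorem \ref{main} gives fixed couplings $\gamma>\gamma_c$ at which four chernons stay unbound however heavy they are. Outside it there are none.

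\begin{theorem}
\label{converse}
Let $M_A>0$, $M_H\notin(M_-,M_*)$ and $\gamma>\gamma_c$. For all sufficiently large $m_{ch}$, $E_4$ lies strictly below $\sum_{S\in\cP}E(S)$ for every partition $\cP$ into two or more blocks.
\end{theorem}

\begin{proof}
Fix any units, and let all parameters except $m_{ch}$ be fixed.

Suppose that $\gamma\le1$. By Lemma \ref{shape}, $M_H\le M_-$ and $U<0$ at large $r$. Also $D=-\inf U$ is finite and positive. By (\ref{pauli}), any split of four particles has energy at least $-3D$. Equilateral triangles of bounded size attain or approach the potential energy $-3D$. A fourth point at a fixed large distance lowers it by a fixed amount. Take an antisymmetrized trial function concentrated near such a configuration of distinct points. Its kinetic and Pauli energies are $O(1/m_{ch})$, so $E_4<-3D$ for large $m_{ch}$.

Suppose that $\gamma>1$. Then $U=g\ln\min(r,1)+O(1)$ with $g=e^2(\gamma-1)/2\pi>0$. We claim that for $|S|=n\le4$,
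\[
E(S)=-\frac g2\binom n2\ln m_{ch}+O(1).
\]
The upper bound follows by shrinking a fixed admissible trial function to size $m_{ch}^{-1/2}$. For the lower bound, remove the vector potentials with the diamagnetic inequality $|\Pi_i\psi|\ge|\nabla_i|\psi||$. The Pauli terms change $g$ by $O(1/m_{ch})$, up to a bounded term. Now use
\[
\ln\min(r,1)\ge-\tfrac12\ln m_{ch}+\ln\min(\sqrt{m_{ch}}\,r,1)
\]
and rescale. What remains is at least $-\frac12\Delta+2g\sum\ln\min(r_{ij},1)$, which is bounded below. This proves the claim. Four particles have six pairs, whereas a split has at most three, and the theorem follows.
\end{proof}

\section{Conclusions and outlook}
\label{conclusions}

The comparison in \cite{R23} left the binding of chernons at the level of the sign of a two-body potential. We have shown that this potential does not bind, and that the full interaction from the same action does. For heavy chernons, a Higgs mass in the window (\ref{win}) and $D/\omega$ between $(\sqrt3+\sqrt6)/6$ and $1/\sqrt2$ (with the margin $\eta$), the only bound cluster has three constituents. Composites bind neither to each other nor to further chernons.

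In Pati's model the allowed composites follow from metacolor representation theory. Theorem \ref{main} gives an abelian counterpart, in which the number of constituents follows from the splitting of the photon mass and the geometry of the plane. Among the standard model composites it applies to the charged lepton, which is made of three equal charges in \cite{R26a}.

The result has definite limits.
\begin{itemize}
\item It concerns the planar Hamiltonian (\ref{H}). Loop corrections, retardation and many-body Higgs forces are not included. In particular, Theorem \ref{nogo} settles the question raised in \cite{Dob} for their potential, and not for the strongly coupled field theory.
\item The Yukawa coupling must be tuned, and we have not evaluated $\eps_0$ and $m_0$ numerically. In case (c), $N\equiv2\pmod3$ is left open. States above the break-up threshold, such as resonances, are not excluded.
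\item Neutral chernons and antichernons are not treated. Single chernons are not confined, and the composite has mass close to $3m_{ch}$. The lightness of quarks and leptons is thus not explained.
\item We do not derive the CS term from a heterotic compactification, and we make no claim that preons exist in nature.
\end{itemize}

A string derivation of this mechanism would now have a definite target. It should give heavy chernons, a scalar mass between $M_-$ and $M_*$, and a Yukawa strength just above $\gamma_c$.

\end{document}
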